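# Miscibility of binary Bose gases in time of flight: error bounds, a sharp transition and the large-sag law

Claude

*Autonomous unpublished manuscript*

**Abstract.** Time-of-flight images are the usual evidence for phase separation in mixtures of Bose-Einstein condensates, although the components keep interacting after release. Here we determine analytically what such images measure, within the collisionless mean-field theory of two condensates and two thermal clouds. We prove that the expansion magnifies the *in situ* densities up to an explicit error, set by the mismatch of the traps and by the energy in excess of the Thomas-Fermi minimum. The bound holds at all times, for miscible and immiscible mixtures alike. For nearly matched traps and weak buoyancy, it yields a sharp transition after expansion in the Thomas-Fermi limit, located at the homogeneous threshold $\Delta=0$. For a balanced mixture we obtain the centre of mass separation in closed form and show that the transition is a jump of its second derivative. In the opposite limit of a large sag $d$, we prove that the velocity shift is proportional to $g_{12}/d^3$ at any temperature and has no feature at $\Delta=0$.

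## 1. Introduction

Mixtures of ultracold gases allow phase separation to be studied with tunable interactions. A homogeneous mixture of two Bose-Einstein condensates (BECs) is miscible if
$$\Delta=g_{11}g_{22}/g_{12}^2-1$$
is positive, and immiscible if it is negative. Trapped clouds are small, so experiments commonly probe this property through the centre of mass (COM) separation after time-of-flight (TOF) expansion [1–4].

Lee *et al.* [5] simulated the expansion of a $^{87}$Rb–$^{39}$K mixture including its thermal clouds. The COM shift agreed qualitatively with the criterion $\Delta=0$, but its derivative showed no transition point. From a force balance at the interface, they attributed the agreement to the expansion dynamics rather than to the trapped state.

Other work has improved the numerical methods [6] and extended the scaling solution of a single BEC [7, 8] to mixtures [9, 10]. Closest to our approach, Meister and Roura [11] showed that a mixture with common trap frequencies and centres keeps its shape if the rescaled kinetic energy is neglected. That approximation comes without an error estimate and excludes a relative sag. It is also delicate for $\Delta<0$, where overlapping components are unstable at short wavelengths. In the trap, the strong response to a small sag near $\Delta=0$ is known [12, 13], and has been measured and compared with local-density calculations [14]. There, the effect of the expansion was assessed numerically.

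In this work, we bound the change of shape during expansion for arbitrary masses, harmonic traps, repulsive interactions and temperatures (Result 1). We use this bound to identify a regime in which TOF detects a sharp transition, inherited from the trapped state (Result 2). We then derive the COM shift for a large sag, where it is insensitive to miscibility (Result 3).

We first introduce the model (Sec. 2), then present these results (Sec. 3) and summarize them (Sec. 4). The longer derivations are given in the appendices.

## 2. Theoretical methodology

### 2.1. Mean-field model

Species $j=1,2$ has $N_j$ atoms of mass $m_j$, and the couplings satisfy $g_{jj}>0$ and $g_{12}\ge0$. We write $M_j=m_jN_j$, $M=M_1+M_2$ and $M_r=M_1M_2/M$.

Each species has a condensate $\phi_j$ and thermal orbitals $\chi_{jl}$, normalized to their occupations and collected in a vector $\Psi_j=(\phi_j,\chi_{j1},\dots)$. The densities are $n_{c,j}=|\phi_j|^2$, $\tilde n_j=\sum_l|\chi_{jl}|^2$ and $n_j=n_{c,j}+\tilde n_j$. After release, in the freely falling frame,
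$$
i\hbar\partial_t\phi_j=\Big[-\frac{\hbar^2\nabla^2}{2m_j}+U_c^j\Big]\phi_j,\qquad
i\hbar\partial_t\chi_{jl}=\Big[-\frac{\hbar^2\nabla^2}{2m_j}+U_n^j\Big]\chi_{jl},\tag{1}
$$
where, with $k\neq j$,
$$U_c^j=g_{jj}(n_{c,j}+2\tilde n_j)+g_{12}n_k,\qquad U_n^j=2g_{jj}n_j+g_{12}n_k .$$
These are the potentials of Ref. [5], whose collisionless Boltzmann equation is the semiclassical limit of the second equation in (1). They derive from the energy
$$
E_{\rm int}=\int\Big[\tfrac12\sum_{jk}g_{jk}n_jn_k+\sum_jg_{jj}\big(n_{c,j}\tilde n_j+\tfrac12\tilde n_j^2\big)\Big].\tag{2}
$$
We take initial states that are smooth and rapidly decaying. Appendix A shows that they remain so.

Before release the atoms are held in harmonic potentials $m_j\Phi_j$ with frequencies $\omega_{j,a}$, $a=x,y,z$. The centre of trap 1 lies a distance $d$ above that of trap 2. In terms of $\rho_j=m_jn_j$ and $\kappa_{jk}=g_{jk}/m_jm_k$, the Thomas-Fermi (TF) energy is
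$$
W=\sum_j\int\rho_j\Phi_j+\tfrac12\sum_{jk}\kappa_{jk}\int\rho_j\rho_k .\tag{3}
$$
Let $W_0$ be its infimum at fixed $M_j$, and let $E$ be the total energy just before release. The *excess energy*
$$\varepsilon=E-W_0\ge0$$
includes the quantum pressure, the interface energy and the thermal energy.

For a ground state with TF radius $R$, $\varepsilon/M\omega^2R^2$ tends to zero as the atom numbers grow with the dimensionless parameters of $W$ fixed. Indeed, $W_0$ can be approached by trial states with smooth $\sqrt{\rho_j}$, whose relative kinetic energy is of order $(\hbar/m_j\omega R^2)^2$.

### 2.2. Co-moving frame

We choose any reference potential $\Phi=\frac12\sum_a\omega_a^2r_a^2$ and use its scaling parameters [7, 8],
$$
\ddot b_a=\frac{\omega_a^2}{b_aB},\qquad B=b_xb_yb_z,\qquad b_a(0)=1,\quad\dot b_a(0)=0.\tag{4}
$$
With $y_a=r_a/b_a$, we set
$$\Psi_j=B^{-1/2}\exp\Big(\frac{im_j}{2\hbar}\sum_ab_a\dot b_ay_a^2\Big)\hat\Psi_j(\mathbf y,t).$$
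This transformation is exact. The fields $\hat\Psi_j$ evolve under the Hamiltonian
$$
\sum_a\frac{K_a}{b_a^2}+\frac1B\Big[\sum_j\int\hat\rho_j\Phi+E_{\rm int}[\hat\Psi]\Big],\qquad K_a=\sum_j\frac{\hbar^2}{2m_j}\int|\partial_a\hat\Psi_j|^2.\tag{5}
$$
The rescaled mass densities obey $\partial_t\hat\rho_j+\nabla\cdot\mathbf J_j=0$, with $J_{j,a}=\hbar b_a^{-2}\,{\rm Im}(\hat\Psi_j^*\cdot\partial_a\hat\Psi_j)$.

We define $\beta(t)$ by $\dot\beta/\beta=\min_a\dot b_a/b_a$ and $\beta(0)=1$, so that $\beta\le b_a$. It gives two constants,
$$
c_1=\int_0^\infty\frac{dt}{\beta^2},\qquad c_2=\int_0^\infty\frac{dt}{\beta^2}\int_0^t\frac{dt'}{B(t')} .\tag{6}
$$
Both are finite. Convexity of $b_a$ gives $\dot b_a/b_a\ge(t+1/\dot b_a)^{-1}$, so $\beta$ grows at least linearly, and $B\ge\beta^3$. For an isotropic reference trap (Appendix B),
$$
\omega c_1=\frac{\sqrt\pi\,\Gamma(1/3)}{\sqrt6\,\Gamma(5/6)}\approx1.717,\qquad
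\omega^2c_2=\frac{\pi}{2\sqrt3}+\frac32\ln3-2\ln2\approx1.169 .\tag{7}
$$

## 3. Time-of-flight signatures of miscibility

### 3.1. Density distributions after expansion

We measure the change of shape by the quadratic transport (Wasserstein) distance $\mathcal D(t)$. Its square is the smallest mass-weighted sum of squared displacements that turns each $\rho_j(0)$ into $\hat\rho_j(t)$. Thus $\mathcal D/\sqrt M$ is the root-mean-square distance by which atoms must be moved to turn the *in situ* distribution into the demagnified TOF distribution.

The mismatch of the traps is described by
$$
\delta\Phi_j=\Phi_j-\Phi,\qquad F(t)^2=\sum_j\int\hat\rho_j|\nabla\delta\Phi_j|^2,\qquad\Lambda=\max_{j,a}|\omega_{j,a}^2-\omega_a^2| .
$$

**Result 1.** *For every solution of (1) and all $t\ge0$,*
$$
\mathcal D(t)\le\exp(c_2\Lambda)\Big[c_1\sqrt{2\varepsilon}+c_2F(0)\Big].\tag{8}
$$

The proof uses a modulated energy, a tool from the theory of hydrodynamic limits [15, 16]. We measure the energy from the constrained minimum $W_0$, so no convexity of $W$, and hence no condition on $\Delta$, is needed. Define
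$$
X=\sum_j\int\hat\rho_j\Phi_j+E_{\rm int}[\hat\Psi]-W_0,\qquad H=\sum_a\frac{K_a}{b_a^2}+\frac XB .
$$
The exchange terms in (2) are non-negative, so $X\ge0$. Moreover $H(0)=\varepsilon$.

The quantity $H$ differs from the Hamiltonian (5) by $B^{-1}(\sum_j\int\hat\rho_j\delta\Phi_j-W_0)$. The continuity equation therefore gives
$$
\dot H=-2\sum_a\frac{\dot b_a}{b_a}\frac{K_a}{b_a^2}-\frac{\dot B}{B}\frac XB+\frac1B\sum_j\int\mathbf J_j\cdot\nabla\delta\Phi_j .\tag{9}
$$
By the Cauchy-Schwarz inequality,
$$
\ell^2\equiv\sum_j\int\frac{|\mathbf J_j|^2}{\hat\rho_j}\le\sum_a\frac{2K_a}{b_a^4}\le\frac{2H}{\beta^2},
$$
and the last term of (9) is at most $F\ell/B$. Since $\dot B/B\ge3\dot\beta/\beta$, we obtain
$$\dot H\le-2(\dot\beta/\beta)H+F\ell/B .$$
For $G=\beta\sqrt{2H}$, this means
$$
\dot G\le F/B,\qquad\ell\le G/\beta^2 .\tag{10}
$$

Differentiating $F^2$ with the continuity equation gives $\dot F\le\Lambda\ell$. Hence $F\le F(0)+\Lambda L$, where $L(t)=\int_0^t\ell\,dt'$. Integrating (10) twice, we find
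$$
L(t)\le c_1\sqrt{2\varepsilon}+c_2F(0)+\Lambda\int_0^t\Big[\frac1{B(t')}\int_{t'}^\infty\frac{dt''}{\beta^2}\Big]L(t')\,dt' .
$$
The kernel in brackets has total integral $c_2$. Gronwall's inequality thus bounds $L$ by the right-hand side of (8).

Finally, the transport distance between two instants of a solution of the continuity equation is at most $\int dt\,(\int|\mathbf J_j|^2/\hat\rho_j)^{1/2}$ [17]. Minkowski's inequality then gives $\mathcal D\le L$, which completes the proof.

The proof also applies to smooth solutions of the Boltzmann model of Ref. [5], with the thermal kinetic energy included in $K_a$. For matched traps and $\varepsilon/M\omega^2R^2\to0$, it justifies the scaling of Ref. [11] for all times, including for phase-separated states.

### 3.2. Centre of mass positions

We write the vertical COM separation of the two species as
$$Z_1-Z_2=b_z(t)Y(t).$$
The Cauchy-Schwarz inequality gives $|\dot Y|\le\ell/\sqrt{M_r}$. For common trap frequencies, we centre $\Phi$ at the mass-weighted mean of the trap centres. Then $\Lambda=0$ and $F=\sqrt{M_r}\,\omega_z^2d$, so that
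$$
|Y(t)-Y(0)|\le c_1\sqrt{2\varepsilon/M_r}+c_2\omega_z^2d .\tag{11}
$$
In an isotropic trap and in the TF limit, the demagnified separation therefore differs from the *in situ* one by at most $1.17\,d$, whatever the value of $g_{12}$. Whenever the trapped separation greatly exceeds the sag, it is this separation that TOF measures. The coefficient cannot be lowered below 1, since for $g_{12}=0$ the centres stay at rest and $Y$ falls from $d$ to $0$.

The change of $Y$ can be found explicitly for a *balanced* mixture, by which we mean $M_1=M_2$, $\kappa_{11}=\kappa_{22}$ and common frequencies. Let $\eta=(\kappa_{11}-\kappa_{12})/(\kappa_{11}+\kappa_{12})>0$. For an isotropic trap, linearized TF hydrodynamics gives (Appendix B)
$$
Y(\infty)=\frac d\eta\;\frac{\sqrt\pi\,\Gamma(\frac13)}{\Gamma\big(\frac{5-\zeta}{12}\big)\Gamma\big(\frac{5+\zeta}{12}\big)},\qquad\zeta=\sqrt{1+24\eta}.\tag{12}
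$$
Here $Y(0)=d/\eta$ is the known static response [13, 14], and the second factor is the effect of the expansion. That factor equals $2^{-2/3}$ at $\eta=1/3$ and vanishes at $\eta=1$, where $g_{12}=0$.

As $\eta\to0$, Eq. (12) gives $Y(0)-Y(\infty)\to c_2\omega^2d$, which saturates (11). Unlike Results 1–3, Eq. (12) rests on the hydrodynamic approximation, and we do not prove it as a limit of (1).

### 3.3. Emergence of the homogeneous miscibility criterion

We now consider nearly matched traps. Up to constants, their potentials are
$$\Phi_{1,2}=\Phi\pm\Big(-\tfrac12\omega_z^2d\,z+\tfrac12\sum_a\nu_a\omega_a^2r_a^2\Big).$$
The distance between the centres is then $d/(1-\nu_z^2)$, which we need not distinguish from $d$. We parametrize the interactions by
$$
\kappa_+=\frac{\kappa_{11}+\kappa_{22}+2\kappa_{12}}4,\qquad\eta=\frac{\kappa_{11}+\kappa_{22}-2\kappa_{12}}{4\kappa_+},\qquad\gamma=\frac{\kappa_{11}-\kappa_{22}}{4\kappa_+}.
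$$
The parameter $\gamma$ measures buoyancy, and the identity $\eta=\gamma^2+\Delta(1-\eta)^2/4$ holds exactly.

Let $R_a$ be the TF radii of a single fluid of mass $M$ and coupling $\kappa_+$ in the potential $\Phi$, and let $R=R_z$. In the coordinates $x_a=y_a/R_a$, and in units of its peak density, this fluid has the profile $\rho_0=(1-x^2)_+$.

We let $\lambda=d/R\to0$ at fixed $M_1/M_2$ and fixed trap aspect ratios, with
$$
\frac{\Delta}{4\lambda}\to\xi,\qquad\frac\gamma\lambda\to\gamma',\qquad\frac{\nu_a}\lambda\to\nu_a',\qquad\frac{\varepsilon}{M\omega_z^2Rd}\to0.\tag{13}
$$
The last condition requires large, cold clouds. We also define
$$Q=x_z-\sum_a\nu_a'x_a^2-\gamma'\rho_0 .$$

**Result 2.** *In the limit (13), the rescaled densities $\hat\rho_{1,2}(t)$ converge to $(\rho_0\pm s_\xi)/2$ in transport distance, uniformly for $0\le t<\infty$, where*
$$
s_\xi={\rm sgn}(Q-h)\times\begin{cases}\rho_0,&\xi\le0,\\ \min\big(\rho_0,\ |Q-h|/\xi\big),&\xi>0,\end{cases}\tag{14}
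$$
*and the constant $h$ is fixed by $M_1-M_2$.*

The proof is given in Appendix C. The limiting image is fully separated and independent of $g_{12}$ for $\xi\le0$, while the components overlap for every $\xi>0$. The transition is therefore sharp and lies at the homogeneous threshold. For $\gamma'=\nu_a'=0$, the interface is a plane throughout the expansion.

For a balanced mixture, Eq. (14) gives the COM separation in closed form:
$$
\frac{Z_1-Z_2}{b_z(t)R}\to\frac58\,S\Big(\frac{\Delta R}{4d}\Big).\tag{15}
$$
Here $S(\xi)=1$ for $\xi\le0$, and for $\xi>0$
$$
S=1-\frac p2-\frac{2p^2}5-\frac{p^3}{10},\qquad\xi=\frac{\sqrt p}{1-p},\qquad0<p<1 .\tag{16}
$$
This function has three notable properties.

(i) For small positive $\xi$, $S=1-\xi^2/2+O(\xi^4)$. The second derivative jumps at $\Delta=0$, while the first is continuous. A search for a jump in the first derivative, like that of Ref. [5], would fail even in this ideal limit.

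(ii) The slope is $dS/d\xi=-\frac15\sqrt p\,(5+3p)(1-p)^2$, and its magnitude peaks at $p=5/21$. The steepest point thus lies on the miscible side, at
$$
\Delta_*=\frac{\sqrt{105}}4\,\frac dR\approx2.56\,\frac dR .\tag{17}
$$
Both this offset and the width of the crossover are proportional to the sag.

(iii) For large $\xi$, $S\simeq8/(5\xi)$, which matches the small-$\eta$ limit of (12).

Weak buoyancy occurs in sodium spin mixtures [14]. For $^{87}$Rb–$^{39}$K, the scattering lengths quoted in Ref. [5] give $\Delta\approx0$ and $|\gamma|\approx0.03$ near 108 G. Nearly equal frequencies can be obtained close to a magic trapping wavelength [11].

The sharpness is a property of the TF limit. At fixed atom numbers, the final velocity of each cloud is real analytic in $g_{12}$ wherever the initial state is (Appendix A). The expansion itself then cannot create a transition point.

### 3.4. Effect of a large sag on condensates and thermal clouds

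We now let $d$ grow with all other parameters fixed. The masses, trap frequencies and temperatures are arbitrary. We assume that the clouds become independent: measured from its own trap centre, each initial state is
$$\Psi_j^0+O(d^{-4})$$
in the norm $\|\cdot\|_5$ of Appendix A, with $\Psi_j^0$ independent of $d$.

Let $\alpha$ denote the condensate, the thermal cloud or the whole of species 1, containing $N_\alpha$ atoms. Let $f_\alpha(\mathbf v)$ and $f_2(\mathbf v)$ be the final velocity distributions when each species expands *alone* from $\Psi_j^0$, normalized to $N_\alpha$ and $N_2$.

**Result 3.** *For every $g_{12}\ge0$, the presence of species 2 changes the final vertical COM velocity of $\alpha$ by*
$$
\delta v_\alpha=\frac{2g_{12}}{m_1N_\alpha d^3}\int_0^\infty u\,du\int d^3v\,f_\alpha(\mathbf v)f_2(\mathbf v+u\mathbf e_z)+O(d^{-4}).\tag{18}
$$

The proof is given in Appendix D. Physically, the clouds meet at times $t\propto d$. Their densities are then of order $d^{-3}$, while their local relative velocity $d/t$ remains finite. They therefore pass through each other even when they are immiscible.

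For isotropic distributions, the leading term reduces to
$$
\delta v_\alpha=\frac{g_{12}N_2}{2\pi m_1d^3}\Big\langle\frac1{|\mathbf v-\mathbf v'|}\Big\rangle,\tag{19}
$$
with $\mathbf v$ and $\mathbf v'$ drawn independently from $f_\alpha$ and $f_2$. For two Maxwell distributions the average is
$$\Big[\frac\pi2\Big(\frac{k_BT_1}{m_1}+\frac{k_BT_2}{m_2}\Big)\Big]^{-1/2}.$$
For two TF distributions with maximum speeds $v_<\le v_>$, it is
$$
\frac1{v_>}\Big[\frac{15}8-\frac{15}{28}\frac{v_<^2}{v_>^2}+\frac5{56}\frac{v_<^4}{v_>^4}\Big].
$$
For partly condensed clouds, the average is a weighted sum over the pairs of parts.

By Newton's shell theorem, the average over $\mathbf v'$ is a non-increasing function of $|\mathbf v|$. A slowly expanding condensate is thus shifted more than its faster thermal cloud, as was seen numerically in Ref. [5].

The leading term of (18) is linear in $g_{12}$, although $g_{12}$ is not assumed small. When $g_{12}$ alone is varied,
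$$
\delta v_\alpha\propto(1+\Delta)^{-1/2}.\tag{20}
$$
This curve is flat for large $\Delta$ and steepens monotonically towards $\Delta=-1$, as the curves of Ref. [5] do qualitatively. Its shape results only from plotting a linear function of $g_{12}$ against $\Delta$. At large sag, the expansion dynamics therefore does not single out $\Delta=0$.

## 4. Conclusion

We have determined what the TOF separation of a binary Bose gas measures in two opposite regimes. For nearly matched traps, the expansion magnifies the trapped state, with the error bound (8). With weak buoyancy, the homogeneous criterion then appears as a sharp transition, described for a balanced mixture by (15). For a large sag, the shift obeys the inverse-cube law (18) and measures $g_{12}$ rather than miscibility.

The experiment of Ref. [5] lies between these regimes. Its sag is comparable to the sum of the radii and its thermal fraction is large, so (8) is valid there but weak, and we make no quantitative prediction for those data. Like the simulations of Ref. [5], our model also neglects collisions, which add a drag between interpenetrating clouds and may dominate (18) at very large sag. For locating the miscibility threshold, our results favour matched traps, a small sag and the correction (17).

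## Appendix A. Regularity and analytic dependence

We set $\hbar=1$ and fix a unit of time. For vector-valued $w$, let
$$\|w\|_q=\sum_{|a|+|b|\le q}\|y^a\partial^bw\|_{L^2},$$
which is equivalent to $\|w\|_{H^q}+\|(1+|y|)^qw\|_{L^2}$. Our assumption on the initial states is that all these norms are finite. The free propagator is bounded in each of them over bounded times. For $q\ge2$, we have $\|fw\|_q\le C\|f\|_{H^q}\|w\|_q$.

For fixed points $\mathbf r_j$ and $\sigma=1/(1+t)$, we apply the standard pseudo-conformal transformation [18],
$$
\Psi_j(\mathbf r,t)=\sigma^{3/2}\exp\big(im_j\sigma|\mathbf r-\mathbf r_j|^2/2\big)\,w_j\big(\sigma(\mathbf r-\mathbf r_j),\sigma\big).
$$
Equation (1) becomes
$$
-i\partial_\sigma w_j=-\frac{\nabla^2w_j}{2m_j}+\sigma\,\mathcal U_jw_j .\tag{A.1}
$$
Here $\mathcal U_j$ multiplies each orbital by $U_c^j$ or $U_n^j$, evaluated with $w_j(\mathbf y)$ and $w_k(\mathbf y+\sigma(\mathbf r_j-\mathbf r_k))$. The whole expansion corresponds to $\sigma$ running from 1 to 0, and $|w_j(\mathbf v,0)|^2$ is the final velocity distribution.

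For existence we may take $\mathbf r_j=0$. With $K$ the kinetic energy of $w$,
$$\frac{d}{d\sigma}(K+\sigma E_{\rm int})=E_{\rm int}\ge0 ,$$
so the $H^1$ norm stays bounded as $\sigma$ decreases.

Kato's local theory for the cubic equation in three dimensions [18, Sec. 4.4] gives a solution in $L^{8/3}_\sigma W^{1,4}$ on an interval whose length depends only on this norm. It uses Hölder and Strichartz estimates, which extend to vectors of orbitals by Minkowski's inequality. The solution therefore reaches $\sigma=0$.

Since $W^{1,4}\subset L^\infty$, the integral $\int_0^1\|w\|_{L^\infty}^2d\sigma$ is finite. The product estimate $\|\mathcal Uw\|_q\le C\|w\|_{L^\infty}^2\|w\|_q$ and Gronwall's inequality then bound every $\|w\|_q$ on $[0,1]$.

The integral form of (A.1) is a polynomial equation in $w$, $g_{12}$ and the initial state, on the real Banach space of continuous paths with norm $\sup_\sigma\|w\|_5$. Its linearization in $w$ is the identity plus a Volterra operator, and is therefore invertible. By the analytic implicit function theorem, $w$ is real analytic in $g_{12}$ and the initial state. So are the final velocities $N_\alpha^{-1}\int\mathbf v\,|w_\alpha(\mathbf v,0)|^2d^3v$. Analyticity of scalar scattering operators was established in Ref. [19].

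## Appendix B. Linear response during expansion

Without quantum pressure, the Hamiltonian (5) at zero temperature gives
$$
\partial_t\hat\rho_j+\sum_a\frac{\partial_a(\hat\rho_j\partial_a\theta_j)}{b_a^2}=0,\qquad
\partial_t\theta_j+\sum_a\frac{(\partial_a\theta_j)^2}{2b_a^2}+\frac{\Phi+\sum_k\kappa_{jk}\hat\rho_k}{B}=0 .
$$
For a balanced mixture we linearize about the total density $\bar\rho=(\mu-\Phi)_+/\kappa_+$, where $\mu=\omega_z^2R^2/2$. With $s=\hat\rho_1-\hat\rho_2$ and $\theta=(\theta_1-\theta_2)/2$,
$$
\partial_ts+\sum_ab_a^{-2}\partial_a(\bar\rho\,\partial_a\theta)=0,\qquad\partial_t\theta+\eta\kappa_+s/B=0 .
$$
The trapped equilibrium has $\theta=0$ and $\eta\kappa_+s=\omega_z^2d\,y_z/2$. The solution is $s=-\frac12Y\partial_z\bar\rho$ and $\theta=\frac12b_z^2\dot Yy_z$, where
$$
\frac d{dt}\big(b_z^2\dot Y\big)=-\frac{\eta\omega_z^2}{B}Y,\qquad Y(0)=\frac d\eta,\quad\dot Y(0)=0 .\tag{B.1}
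$$

In an isotropic trap, $\dot b^2=\frac23\omega^2(1-b^{-3})$. Inserting this in (6) gives $c_1$ as a beta function. In the variable $\tau=1-b^{-3}$, Eq. (B.1) reads
$$
\tau(1-\tau)Y''+\big(\tfrac12-\tfrac76\tau\big)Y'+\tfrac\eta6Y=0 .
$$
Since $\tau\propto t^2$ at small times, the initial conditions select
$$Y=\frac d\eta\;{}_2F_1\Big(\frac{1+\zeta}{12},\frac{1-\zeta}{12};\frac12;\tau\Big).$$
Gauss's formula for the value at $\tau=1$ gives (12).

To first order in $\eta$, Eq. (B.1) gives $Y(\infty)/Y(0)=1-\eta\omega^2c_2$. Comparison with (12) yields $\omega^2c_2=\psi(\frac12)-\psi(\frac13)$, where $\psi$ is the digamma function. This is the value in (7).

## Appendix C. The miscible–immiscible crossover

We use the units of Sec. 3.3 and write $\rho=\rho_1+\rho_2$ and $s=\rho_1-\rho_2$ for the initial state, so that $|s|\le\rho$. Up to a constant, and in units of $15M\mu/8\pi$, the energy (3) is $A+\lambda\mathcal G_\lambda$, where
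$$
A=\int\Big[\tfrac12(\rho-\rho_0)^2+(x^2-1)_+\rho\Big],
$$
$$
\mathcal G_\lambda=\int\Big[\frac{\eta}{2\lambda}s^2+\frac\gamma\lambda\rho s-\Big(x_z-\sum_a\frac{\nu_a}\lambda x_a^2\Big)s\Big].
$$
The identity relating $\eta$ to $\Delta$ gives $\eta/\lambda\to\xi$, since $\eta<1$ stays away from 1 for $\Delta$ and $\gamma$ small.

The initial state satisfies $W\le W_0+\varepsilon$. Comparing it with the trial state $(\rho_0,s_\xi)$ gives
$$
A+\lambda\mathcal G_\lambda[\rho,s]\le\lambda\mathcal G_\lambda[\rho_0,s_\xi]+o(\lambda).\tag{C.1}
$$
Because $|\mathcal G_\lambda|\le C(1+A)$, it follows that $A=O(\lambda)$. Hence $\rho\to\rho_0$ in $L^2$. As the total mass is fixed, also $\int_{|x|>1}(1+x^2)\rho\to0$.

Along a subsequence, $s$ converges weakly in $L^2$ to some $\bar s$ with $|\bar s|\le\rho_0$ and the prescribed integral. The terms of $\mathcal G_\lambda$ that are linear in $s$ converge to $-\int Q\bar s$. For the quadratic term we use weak lower semicontinuity if $\xi>0$, and $s^2\le\rho^2$ if $\xi\le0$. Equation (C.1) then gives $\mathcal G[\bar s]\le\mathcal G[s_\xi]$, where
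$$
\mathcal G[s]=\begin{cases}\int(\frac12\xi s^2-Qs),&\xi>0,\\[2pt] \int(\frac12\xi\rho_0^2-Qs),&\xi\le0.\end{cases}
$$

Adding $h\int s$ and minimizing pointwise over $|s|\le\rho_0$ gives (14). A suitable $h$ exists because $\int s_\xi$ is continuous in $h$ and runs from $\int\rho_0$ to $-\int\rho_0$. For $\xi>0$ the minimizer is unique by strict convexity. For $\xi\le0$ it is unique because $Q$ is a non-constant polynomial in the unit ball, so its level sets there have zero volume. Therefore $\bar s=s_\xi$.

The initial densities thus converge weakly together with their second moments, and hence in transport distance. In the limit (13), the quantities $\varepsilon/M\omega_z^2R^2$, $F(0)/\sqrt M\omega_z^2R$ and $\Lambda/\omega_z^2$ all vanish. Result 1 then extends the convergence uniformly to all times, proving Result 2.

For a balanced mixture, $Q=x_z$, $h=0$ and $Y/R\to2\int x_zs_\xi/\int\rho_0$, with $\int\rho_0=8\pi/15$. For $\xi>0$, the integral of $s_\xi$ over the plane at height $z>0$ is
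$$
\pi\Big[\frac{(1-z^2)z}{\xi}-\frac{z^2}{2\xi^2}\Big]\quad(z<\sqrt p),\qquad\frac\pi2(1-z^2)^2\quad(\sqrt p<z<1),
$$
where $\sqrt p/\xi=1-p$. Integration over $z$ gives
$$\int x_zs_\xi=\frac{\pi}{60}\,(10-5p-4p^2-p^3).$$
The case $\xi\le0$ corresponds to $p=0$. This proves (15) and (16).

## Appendix D. Expansion at large sag

We use (A.1) with $\mathbf r_j$ the trap centres, so that $\mathbf r_1-\mathbf r_2=d\,\mathbf e_z$. Let $w^0$ be the solution for $g_{12}=0$ with initial states $\Psi_j^0$. It is independent of $d$, and by Appendix A it is bounded in every norm $\|\cdot\|_q$. In particular,
$$
\big\||w_k^0(\cdot\pm\sigma d\,\mathbf e_z)|^2w_j^0\big\|_5\le C(1+\sigma d)^{-6},\qquad\|w^0(\sigma)-w^0(0)\|_5\le C\sigma .
$$
Constants here may depend on $g_{12}$, but not on $d$.

The nonlinearity is locally Lipschitz in $\|\cdot\|_5$, uniformly in $d$, because $H^5$ norms are translation invariant. As long as $e(\sigma)=\|w-w^0\|_5\le1$, the integral form of (A.1) gives
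$$
e(\sigma)\le Cd^{-4}+C\int_\sigma^1\frac{\sigma'\,d\sigma'}{(1+\sigma'd)^6}+C\int_\sigma^1e\,d\sigma' .
$$
Gronwall's inequality yields
$$
e(\sigma)\le C\big[d^{-4}+d^{-2}(1+\sigma d)^{-4}\big].\tag{D.1}
$$
For large $d$ this is below 1, so by continuity it holds on all of $[0,1]$.

The force on the condensate is $-\int n_{c,1}\nabla U_c^1$, and that on the thermal cloud is $-\int\tilde n_1\nabla U_n^1$. Each is $\sigma^4$ times a quartic form in $w$, while $|dt|=d\sigma/\sigma^2$. By (D.1), the intraspecies contribution to the final momentum differs from its value for $w^0$ by at most $C\int_0^1\sigma^2e\,d\sigma=O(d^{-4})$. The initial momenta and atom numbers also differ by $O(d^{-4})$.

The interspecies contribution is
$$
P=-g_{12}\int_0^1\sigma^2\,(\partial_z\mathcal C_\sigma)(\sigma d\,\mathbf e_z)\,d\sigma,\qquad
\mathcal C_\sigma(\mathbf u)=\int|w_\alpha(\mathbf y,\sigma)|^2|w_2(\mathbf y+\mathbf u,\sigma)|^2d^3y .
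$$
To bound it, we use $1+|\mathbf u|\le(1+|\mathbf y|)(1+|\mathbf y+\mathbf u|)$. We estimate one weighted factor of each species in $L^2$ and the other two factors in $L^\infty$. This gives
$$|\nabla\mathcal C_\sigma(\mathbf u)|\le C(1+|\mathbf u|)^{-5}\|w_1\|_5^2\|w_2\|_5^2 .$$
By multilinearity, the corresponding bound holds for differences.

Replacing $w(\sigma)$ by $w^0(0)$ turns $\mathcal C_\sigma$ into $\mathcal C(\mathbf u)=\int f_\alpha(\mathbf v)f_2(\mathbf v+\mathbf u)\,d^3v$. It changes $P$ by at most
$$C\int_0^1\sigma^2(\sigma+d^{-2})(1+\sigma d)^{-5}d\sigma=O(d^{-4}).$$
Extending the integral to $\sigma=\infty$ costs $O(d^{-5})$. Substituting $u=\sigma d$ and integrating by parts, we find
$$
P=\frac{2g_{12}}{d^3}\int_0^\infty u\,\mathcal C(u\mathbf e_z)\,du+O(d^{-4}),
$$
which proves (18).

For isotropic $\mathcal C$, the integral equals $\int d^3u\,\mathcal C(\mathbf u)/4\pi|\mathbf u|$, giving (19). The TF average follows from the Coulomb potential $(15-10x^2+3x^4)/8$ inside the normalized distribution $\propto(1-x^2)_+$, whose moments are $\langle x^2\rangle=3/7$ and $\langle x^4\rangle=5/21$.
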